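\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Wave breaking, conjugate points and the $SU(\infty)$ Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic $SU(\infty)$ Toda equation, regarded as an evolution of metrics on a surface $\Sigma$, for Cauchy data of arbitrary size and without symmetry. If the initial metric is complete, at rest, and has curvature at most $\kappa$, then the solution is smooth for $\kappa t^2<1$. This bound is sharp. If the metric is complete, at rest, and has no conjugate points, then the solution is smooth for all time and defines a globally hyperbolic Einstein--Weyl structure on $\Sigma\times\R$. In the opposite direction we prove that a doubly periodic solution which is smooth for all time is constant.
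\end{abstract}
\maketitle

\section{Introduction}
This paper is about the Cauchy problem for the hyperbolic $SU(\infty)$--Toda equation
\begin{equation}\label{toda}
(e^U)_{tt}=U_{xx}+U_{yy},\qquad U=U(x,y,t).
\end{equation}
We have two goals:
\begin{itemize}
\item[(A)] To find geometric conditions on large initial data which keep the solution smooth up to an explicit time, or for all time.
\item[(B)] To show that every non--constant doubly periodic solution becomes singular.
\end{itemize}
Both will come down to the presence or absence of conjugate points on the initial surface.

Equation (\ref{toda}) governs self--dual vacuum metrics with a rotational symmetry \cite{BF}. Ward \cite{Ward} showed that its solutions give Lorentzian Einstein--Weyl structures, with metric
\begin{equation}\label{ew}
h=g_t-dt^2,\qquad g_t=e^U(dx^2+dy^2),
\end{equation}
and Weyl one--form $2U_tdt$. If $K$ is the Gauss curvature of $g_t$, then (\ref{toda}) reads
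\begin{equation}\label{flow}
\p_t^2g_t=-2Kg_t .
\end{equation}
This makes sense for a family of conformally related metrics on any surface, and is the hyperbolic geometric flow of Kong and Liu \cite{KL}.

Many explicit local solutions are known. Our starting point is the work of Dunajski and Waterhouse \cite{DW}, who obtain such solutions from projective structures on surfaces admitting a projective vector field. Less is known about the Cauchy problem. The equation is integrable, but it is a genuinely non--linear wave equation, and its waves tend to break. For data depending on one space variable the method of characteristics applies \cite{Lax,KLX}, and for small decaying data there are lower bounds on the lifespan \cite{KLW}. Manakov and Santini \cite{MS} gave a formal solution of the Cauchy problem by inverse scattering, and used it to describe the breaking of small localised waves. See \cite{Alinhac} for the rigorous small data theory of related equations.

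Our answer to (A) needs no smallness, no symmetry, and no control of the data at infinity.

\begin{theo}\label{thA}
Let $g_0$ be a smooth complete metric on a surface $\Sigma$, and impose $\p_tg_t=0$ at $t=0$.
\begin{enumerate}
\item If the curvature of $g_0$ is at most $\kappa$, where $\kappa>0$, then (\ref{flow}) has a smooth solution on $\Sigma\times\{|t|<\kappa^{-1/2}\}$.
\item If $g_0$ has no conjugate points, and in particular if its curvature is non--positive, then (\ref{flow}) has a smooth solution on $\Sigma\times\R$.
\end{enumerate}
In both cases $t=0$ is a Cauchy surface for $h$, and the solution is unique with this property.
\end{theo}

The first part is sharp, as a metric of constant curvature $\kappa$ evolves by $g_t=(1-\kappa t^2)g_0$. The second part realises every complete surface without conjugate points as a totally geodesic Cauchy surface of an Einstein--Weyl space. The totally geodesic null surfaces of this space cut out the projective structure of $g_0$, which need not have any symmetry.

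The answer to (B) is a $(2+1)$--dimensional counterpart of Lax's theorem \cite{Lax} on periodic waves in one space dimension.

\begin{theo}\label{thB}
A smooth solution of (\ref{toda}) on $\R^3$ which is periodic with respect to a rank two lattice in the $(x,y)$--plane is constant.
\end{theo}

To explain the proofs, set $b=U_t/2$. The \emph{magnetic geodesics} at time $t$ are the unit speed curves of $g_t$ with geodesic curvature $b$. A compact disc $M\subset\Sigma$ with smooth boundary is \emph{simple} (compare \cite{DPSU}) if, at $t=0$, its boundary has geodesic curvature greater than $|b|$, every magnetic geodesic leaves $M$ in both directions, and none has conjugate points in $M$. The \emph{base} of a space--time point is the intersection of its causal past with $t=0$. Theorem \ref{thA} will be deduced from the following result, in which the initial velocity is arbitrary. It says that waves cannot break in the domain of dependence of a simple disc.

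\begin{theo}\label{thC}
Let $M$ be a simple disc, and let $X$ be a compact subset of its interior $M^\circ$. In the maximal development of the data on $M^\circ$, the function $U$ and each of its derivatives are bounded on the set of points whose base lies in $X$.
\end{theo}

We prove this by representing space--time points as holomorphic discs. That idea is due to LeBrun and Mason \cite{LM2} and to Nakata \cite{Nakata}, who adapted Hitchin's correspondence \cite{Hitchin} to Einstein--Weyl structures on $S^2\times\R$, where the mini--twistor space is compact. Our discs lie in the transport twistor space of Bohr and Paternain. Its magnetic version, together with discs and a two--form with a double pole, is used in \cite{BP} to construct Zoll magnetic systems. The blow--down of its boundary is modelled on \cite{LM1,BMP}. What we add is a compactness theorem for the discs, which comes from the absence of conjugate points.

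For Theorem \ref{thB} we show that the magnetic geodesics of a smooth periodic solution cannot have conjugate points, and then use Bialy's extension \cite{Bialy} of Hopf's rigidity theorem. In one space dimension, a link between Hopf rigidity and shock formation appears in \cite{Bialy2}.

Section \ref{s2} collects the facts about null geodesics used throughout. Theorem \ref{thC} is proved in \S\ref{s3}, Theorem \ref{thA} in \S\ref{s4}, and Theorem \ref{thB} in \S\ref{s5}, which depends only on \S\ref{s2}. In \S\ref{s6} we show that global solutions on closed surfaces of negative Euler characteristic converge, after rescaling, to the hyperbolic metric. The Appendix contains a continuation lemma.

\section{Developments, null planes and light cones}\label{s2}
We take $\Sigma$ to be oriented, passing to a double cover if necessary. We write $z=x+iy$ for a conformal coordinate, $\perp$ for the rotation by $\pi/2$, and
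\[
a=e^{U/2},\qquad b=a_t/a .
\]

\subsection{Developments}
\begin{defi}
A development of smooth Cauchy data on $\Sigma$ is a smooth solution with these data, defined on a relatively open neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times[0,\infty)$, such that the causal past $J^-(p)$ of every point with respect to $h$ is compact.
\end{defi}
Developments exist by the local theory of quasilinear wave equations \cite{Majda}. The lines $z=\mathrm{const}$ are time--like, so the domain has the form $\{0\le t<T(z)\}$, and $J^-(p)$ projects onto the base of $p$. By standard causality theory $J^-(p)$ depends continuously on $p$, and the boundary of the base lies in the \emph{front} of $p$. This is the closed curve in which the past null geodesics from $p$ meet $t=0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{cont}
There is a unique maximal development, and it contains every other one. Suppose that $T(z_0)<\infty$ in the maximal development, and that $\mathcal P=\bigcup_{t<T(z_0)}J^-(z_0,t)$ is relatively compact in $\Sigma\times\R$. Then $\log(g_t/g_0)$ or one of its derivatives is unbounded on $\mathcal P$.
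\end{lemma}

\subsection{Null planes}
The null directions of $h$ are $\p_t+n$, where $n=a^{-1}(\cos\theta,\sin\theta)$. On the bundle of null directions set
\[
\alpha+i\beta=ae^{-i\theta}dz,\qquad \psi=d\theta+\tfrac12(U_xdy-U_ydx),\qquad \eta=\psi-b\beta .
\]
Then
\begin{equation}\label{structure}
d\alpha=\psi\wedge\beta+b\,dt\wedge\alpha,\qquad d\beta=-\psi\wedge\alpha+b\,dt\wedge\beta .
\end{equation}
Over a coordinate domain choose $A=A_1dx+A_2dy$ such that
\[
\p_tA=\tfrac12(U_xdy-U_ydx),\qquad \p_xA_2-\p_yA_1=ba^2 .
\]
This is possible because, by (\ref{toda}), the first equation propagates the second. Now (\ref{structure}) gives
\begin{equation}\label{omega}
\omega:=(dt-\alpha)\wedge\eta=d\Theta,\qquad \Theta=t\,d\theta-\beta+A .
\end{equation}
This is a form of the usual Lax representation \cite{TT,MS}. The kernel of $\omega$ is integrable, and is spanned by the vector fields $L$ and $F$ defined by
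\[
(dt,\alpha,\beta,\eta)(L)=(1,1,0,0),\qquad (dt,\alpha,\beta,\eta)(F)=(0,0,1,0).
\]
We call its leaves \emph{null planes}. The orbits of $F$ are the magnetic geodesics, with velocity $n^\perp$. From (\ref{structure}),
\begin{equation}\label{lie}
\mathcal L_L(dt-\alpha)=b(dt-\alpha),\qquad \mathcal L_L\beta=2b\beta+\eta,\qquad \alpha([F,\p_\theta])=1 .
\end{equation}
The first identity says that the orbits of $L$ are the null geodesics of $h$. The flow of $L$ preserves $\omega$ and permutes the time slices. Thus a null plane is ruled by null geodesics, its \emph{generators}, which carry its magnetic geodesics from one time slice to another.

\subsection{Light cones}
\begin{lemma}\label{cones}
Let $\xi$, with $dt(\xi)=0$, be the variation field of the generators of a null plane or of a light cone. Then $\alpha(\xi)=0$, and $\beta(\xi)\ne0$ except at the vertex of the cone. Hence neither family has caustics.

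Suppose that the past cone of $p=(z_0,t)$, $t>0$, lies over a coordinate domain, and parametrise its generators by their angle $\theta$ at $p$. They meet $t=0$ in a loop $\Gamma_p$ of null directions along which
\begin{equation}\label{period}
\beta(\xi)<0<\eta(\xi),\qquad \oint_{\Gamma_p}\Theta=2\pi t .
\end{equation}
If $b=0$ initially, then the front of $p$ has length $2\pi t$.
\end{lemma}
\begin{proof}
We have $\alpha(\xi)=0$ at one time, and hence at all times by (\ref{lie}). From $\mathcal L_L\omega=0$ we get $\mathcal L_L\eta=-b\eta$ modulo $dt-\alpha$. Along a generator, therefore,
\[
\eta(\xi)'=-b\,\eta(\xi),\qquad \beta(\xi)'=2b\,\beta(\xi)+\eta(\xi).
\]
For a plane $\eta(\xi)=0$ and $\beta(\xi)\neq0$ initially. For a cone $\eta(\xi)=1$ and $\beta(\xi)=0$ at the vertex. The claims about $\xi$ follow. The flow of $L$ preserves the periods of $\Theta$, and the period over the circle of null directions at $p$ is $2\pi t$. If $b=0$ at $t=0$ we can take $A=0$ there, so that $\Theta=-\beta$ on $\Gamma_p$.
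\end{proof}

\section{From simple discs to a priori estimates}\label{s3}
Let $M$ be simple, and let $S$ be the bundle of null directions over $M^\circ\times\{0\}$. Assigning to a magnetic geodesic its point and angle of entry into $M$ gives a submersion
\[
\phi=(\phi_1,\phi_2):S\longrightarrow P=(\R/2\pi\Z)\times(0,\pi),
\]
whose fibres are the orbits of $F$. The absence of conjugate points gives $\p_\theta\phi_1\ne0$, and we orient $\p M$ so that
\begin{equation}\label{monotone}
\p_\theta\phi_1>0 .
\end{equation}
The fibres of $\phi$ are intervals, so $\phi$ is a homotopy equivalence and $\phi_1$ has degree one on each circle $z=\mathrm{const}$. The form $\omega$ descends to an area form $\omega_P$ on $P$. Choose a primitive $\Theta_P$ of $\omega_P$ such that $\phi^*\Theta_P-\Theta$ is exact on $S$.

\subsection{Holomorphic discs}
Let $\DD$ be the open unit disc. Replace $e^{i\theta}$ by $\lambda\in\cD$ in (\ref{omega}). The result is the closed complex two--form
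\[
\omega=\frac{ia}{2\lambda^2}\,\sigma_1\wedge\sigma_2,
\]
where
\begin{align*}
\sigma_1&=dz+\lambda^2d\bar z-2a^{-1}\lambda\,dt,\\
\sigma_2&=d\lambda+\tfrac12\lambda(U_zdz-U_{\bar z}d\bar z)+a_t\lambda^2d\bar z-b\lambda\,dt .
\end{align*}
Extend $L$ to a smooth real vector field for $|\lambda|\le1$ by
\begin{equation}\label{Lext}
dt(L)=1,\qquad dz(L)=\frac{2\lambda}{a(1+|\lambda|^2)},\qquad \sigma_2(L)=0 .
\end{equation}
Then $\sigma_1(L)=0$, so the flow of $L$ preserves $\omega$, and hence the span of $\sigma_1,\sigma_2$. It also preserves the sets $\lambda=0$ and $|\lambda|=1$, and its orbits project to causal curves.

Let $Z=M^\circ\times\cD$ be the slice $t=0$, on which we write $\mu$ in place of $\lambda$. On $|\mu|<1$ the forms $\sigma_1,\sigma_2$ are the $(1,0)$--forms of a complex structure, which is integrable as $d\omega=0$. The set $\mu=0$ is a complex curve, along which $\omega$ has a double pole. On the boundary $S$ the structure degenerates, because the real vector $F$ is annihilated by $\sigma_1$ and $\sigma_2$.

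For a point $p=(z_0,t)$ of the maximal development, with $t>0$, flow the disc $\{p\}\times\cD$ back to $t=0$ along $L$. This defines a smooth map
\[
u_p=(z,\mu):\cD\longrightarrow Z
\]
which lies over the base of $p$ and has boundary $\Gamma_p$.

\begin{lemma}\label{discs}
The map $u_p$ is holomorphic, $z_\lambda$ has no zeros, and $\mu$ vanishes only at $\lambda=0$. Moreover $u_p(0)=(z_0,0)$ and
\begin{equation}\label{recover}
\mu_\lambda(0)=a(z_0,0)/a(z_0,t).
\end{equation}
\end{lemma}
\begin{proof}
The forms $\sigma_j$ annihilate $\p_{\bar\lambda}$ and their span is preserved by the flow, so $u_p$ is holomorphic. By (\ref{Lext}), $dz(L)=O(|\lambda|)$ and $d\lambda(L)=b\lambda+O(|\lambda|^2)$. This gives the claims about $\mu$ and $u_p(0)$.

One of the Cauchy--Riemann equations is $z_{\bar\lambda}=-\mu^2\overline{z_\lambda}$. Differentiating, we find that $f=z_\lambda$ satisfies $f_{\bar\lambda}+\mu^2\overline{f_{\bar\lambda}}=-(\mu^2)_\lambda\bar f$. Thus
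\begin{equation}\label{similar}
|f_{\bar\lambda}|\le C|f|
\end{equation}
on compact subsets of $\DD$. By the similarity principle \cite{Vekua}, a solution of (\ref{similar}) either vanishes identically or has isolated zeros of positive index. On $\p\DD$ we have $|z_{\bar\lambda}|=|z_\lambda|$ and the front is immersed, so $f\ne0$ there. The winding number of $f$ is therefore independent of $t>0$. It is zero, since $f=-2t\,a^{-1}(1+|\lambda|^2)^{-2}+O(t^2)$ for small $t$. Hence $f$ has no zeros.
\end{proof}

\subsection{The mini--twistor space}
We now collapse the magnetic geodesics in $S$ to points. For a real tangent vector $\xi$ to $Z$ put $\|\xi\|^2=|\sigma_1(\xi)|^2+|\sigma_2(\xi)|^2$. We call a function or form \emph{flat} along a submanifold if it vanishes there to infinite order.

\begin{lemma}\label{blow}
Let $X\subset M^\circ$ be compact. There are a neighbourhood $O$ of $X$, an almost complex four--manifold $\mathcal T$ containing $P$ as a closed totally real submanifold, and a smooth map $O\times\cD\to\mathcal T$ with the following properties.
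\begin{enumerate}
\item It equals $\phi$ on $|\mu|=1$, and embeds $O\times\DD$ holomorphically in $\mathcal T\setminus P$.
\item Near $P$ there are complex coordinates $w=(w_1,w_2)$ with $P=\{\im w=0\}$, in which the almost complex structure is standard up to a term flat along $P$. On the image of $X\times\cD$ they satisfy $\im w_1\ge c|\im w|$ with $c>0$.
\item Over $X$, a Hermitian norm on $\mathcal T$ pulls back to one comparable with $\|\cdot\|$.
\item Along the image of $X\times\cD$, the $(2,0)$--form $\omega$ is continuous up to $P$, and restricts to $\omega_P$ on $TP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mu=e^{i\theta-\rho}$. By Borel's lemma, extend $\phi$ to a smooth map $w$ from a collar of $S$ to $(\C/2\pi\Z)\times\C$ with $\p_{\bar\mu}w$ flat along $S$. Then $w=\phi+i\rho\,\p_\theta\phi+O(\rho^2)$.

In the complex coframe $(\sigma_1,\sigma_2,d\bar z,d\bar\mu)$, the vector fields dual to the last two elements are $\Xi$ and $\p_{\bar\mu}$, where $\Xi$ has coefficients holomorphic in $\mu$. On $S$ the vector $F$ is a combination of these with a non--zero $\Xi$ component, so $\Xi w=0$ there. Since $\p_{\bar\mu}\Xi w=\Xi\p_{\bar\mu}w$ is flat, so is $\Xi w$. Therefore
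\begin{equation}\label{dw}
dw_j=\textstyle\sum_kc_{jk}\sigma_k+r_j,\qquad r_j\ \text{flat along }S .
\end{equation}
The matrix $(c_{jk})$ is invertible near $S$, because $d\phi_1\wedge d\phi_2\ne0$.

By (\ref{monotone}) the map
\[
\big(\re w,\ \im w_2/\im w_1,\ \im w_1\big)
\]
is smooth up to $S$, where it equals $(\phi,k,0)$ with $k=\p_\theta\phi_2/\p_\theta\phi_1$. The last identity in (\ref{lie}) shows that $F,\p_\theta,[F,\p_\theta]$ are independent, and so $Fk\ne0$. Thus this map is injective on $S$, and is a local diffeomorphism at each point of $S$. Choose a compact set $X'\subset M^\circ$ whose interior contains $\overline O$, where $O$ is a small neighbourhood of $X$. For small $\ep$ the map embeds the collar $\rho\le\ep$ over $X'$. Hence $w$ embeds the part $0<\rho\le\ep$, on which $\im w_1$, $|\im w|$ and $\rho$ are comparable. Each derivative of $w^{-1}$ is bounded by a power of $1/\rho$.

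Let $\chi(z)$ be a cut--off function supported in the interior of $X'$ and equal to $1$ on $O$. Take a tube $\{\re w\in P,\ |\im w|<\ep'\}$ which misses the image of $\rho=\ep$. The forms $\chi r_j$, pushed forward by $w$ and extended by zero, are smooth on the tube and flat along $P$. For small $\ep'$ the forms $dw_j-\chi r_j$ are the $(1,0)$--forms of an almost complex structure on the tube. Define $\mathcal T$ by gluing $O\times\DD$ to the tube using $w$. The gluing relation is closed, so $\mathcal T$ is Hausdorff. Properties (1) and (2) hold by construction, and (3) follows from (\ref{dw}) and the bound $\|\xi\|\ge c(1-|\mu|)|\xi|$. Finally (\ref{dw}) gives $\omega=G\,dw_1\wedge dw_2$ up to a flat term, where $G$ is smooth and $G|_S$ is the density of $\omega_P$. This proves (4).
\end{proof}

\subsection{Compactness}
\begin{prop}\label{compact}
The discs $u_p:(\cD,\p\DD)\to(\mathcal T,P)$ for which the base of $p$ lies in $X$ form a relatively compact set in $C^\infty(\cD,\mathcal T)$.
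\end{prop}
\begin{proof}
We first prove a linear isoperimetric inequality. Since no magnetic geodesic is trapped, there is a smooth function $q$ on $Z$ with $Fq=(x\,dy)(F)$ on $S$. Set
\[
\gamma_0=x\,dy-dq,\qquad \gamma_1=|\mu|^2d\phi_1,
\]
where $\phi_1$ is extended to be independent of $|\mu|$. The form $\gamma_1$ is Lipschitz, and smooth for $\mu\ne0$. On $S$ the null space of $\|\cdot\|$ is spanned by $F$, and everywhere $\|\xi\|\ge c(1-|\mu|)|\xi|$. The forms $\gamma_0,\gamma_1,d\gamma_1$ have zero contraction with $F$ on $S$. They are therefore bounded with respect to $\|\cdot\|$ over $X$.

Let $\mathcal J$ be the complex structure. By (\ref{monotone}), $d\gamma_1$ is uniformly positive on the complex lines $\sigma_1=0$, which are the fibres of $Z$. Also $dx\wedge dy=\frac i2(1-|\mu|^4)^{-1}\sigma_1\wedge\bar\sigma_1$. Thus
\[
d\gamma_1(\xi,\mathcal J\xi)\ge c|\sigma_2(\xi)|^2-C|\sigma_1(\xi)|^2,\qquad d\gamma_0(\xi,\mathcal J\xi)\ge|\sigma_1(\xi)|^2 .
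\]
Stokes' theorem for $\gamma_1+(C+1)\gamma_0$ now gives
\begin{equation}\label{iso}
\int_V|du_p|^2\le C\cdot\mathrm{length}\big(u_p(\p V)\big)
\end{equation}
for every piecewise smooth domain $V\subset\cD$, both sides being measured in $\mathcal T$.

The tangent vector of $\Gamma_p$ is $\beta(\xi)F+\eta(\xi)\p_\theta$. By (\ref{period}) and (\ref{monotone}), $\phi_1\circ u_p$ is increasing on $\p\DD$, and the length in $P$ of the image of a boundary arc is at most $C$ times the increase of $\phi_1$ along it. Letting $t\to0$ shows that the total increase is $2\pi$. Hence the energies of the discs are bounded.

Reparametrise each disc by a M\"obius transformation so that $\phi_1\circ u_p$ takes the values $0,2\pi/3,4\pi/3$ at the cube roots of unity. Let $\lambda_0\in\cD$, and let $\ep$ be small. The energy bound and the Cauchy--Schwarz inequality give a radius $r\in(\ep,\sqrt\ep)$ such that the image of $\cD\cap\{|\lambda-\lambda_0|=r\}$ has length at most $C|\log\ep|^{-1/2}$. If this circle cuts off a short arc of $\p\DD$, then the increase of $\phi_1$ along that arc is close to $0$ or to $2\pi$. The normalisation excludes the second case. By (\ref{iso}), the energy in $|\lambda-\lambda_0|<\ep$ tends to zero with $\ep$, uniformly in $p$ and $\lambda_0$.

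We use two standard facts about pseudo--holomorphic maps with totally real boundary conditions and image in a fixed compact set. Small energy on a disc or half--disc bounds the gradient on a smaller concentric one \cite[Lemma 4.3.1]{McS}, and a gradient bound implies $C^\infty$ compactness \cite[Theorem B.4.2]{McS}. The reparametrised discs are thus relatively compact. The set $X\times\{0\}$ is at a positive distance from $P$, so the gradient bound keeps the zero of $\mu$ away from $\p\DD$. The M\"obius transformations therefore lie in a compact set, and can be undone.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}
Suppose that $U$ or one of its derivatives tends to infinity in modulus along a sequence $p_n$ with bases in $X$. We may assume that $t>0$ at each $p_n$, and that $u_{p_n}\to u$ in $C^\infty$.

\smallskip\noindent\emph{Step 1: the limit is immersed.}
Where $u$ is near $P$ it satisfies $w_{\bar\lambda}=Q(w)\overline{w_\lambda}$, with $Q$ flat along $P$. By Lemma \ref{blow}(2) the function $Y=\im w_1\circ u$ satisfies
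\[
Y\ge0,\qquad |\Delta Y|\le C|\im w\circ u|\le C'Y .
\]
By the strong maximum principle $u^{-1}(P)\cap\DD$ is open and closed in $\DD$. It is empty, as $u(0)\notin P$. Hopf's boundary lemma now gives $du\ne0$ on $\p\DD$.

In the interior $u=(z,\mu)$ takes values in $X\times\DD$, and it is not contained in the curve $\mu=0$. By Hurwitz's theorem it meets this curve only at $\lambda=0$, and transversally. Hence $\mu_\lambda(0)>0$. The function $z_\lambda$ satisfies (\ref{similar}) and is a limit of functions without zeros, so it either has no zeros or vanishes identically. In the second case $z$ is constant and $\mu$ is a proper holomorphic self--map of $\DD$ of degree one. In both cases $u$ is an immersion.

\smallskip\noindent\emph{Step 2: the limit is non--degenerate.}
On the Banach manifold of $C^{2,1/2}$ maps $v:(\cD,\p\DD)\to(\mathcal T,P)$ close to $u$ define, after a local trivialisation,
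\[
\mathcal F(v)=\Big(\bar\p_{\mathcal J}v,\ v(0),\ \oint_{v(\p\DD)}\Theta_P,\ \im(\mu\circ v)_\lambda(0)\Big).
\]
This map is smooth, and its differential is Fredholm because $P$ is totally real \cite[Appendix C]{McS}. We claim that the differential at $u$ is injective.

An element $\xi$ of the kernel is a holomorphic vector field along $u$, which is tangent to $P$ on $\p\DD$ and vanishes at $0$. The function $\omega(\xi,i\lambda u_\lambda)$ is holomorphic on all of $\DD$, since the zeros of $\xi$ and $\lambda$ cancel the double pole of $\omega$. By Lemma \ref{blow}(4) it is continuous on $\cD$, with real boundary values $\omega_P(\xi,\p_\theta u)$. Hence it is constant. Its integral over $\p\DD$ is the variation of $\oint\Theta_P$, which is zero, so the function vanishes. As $u$ is immersed, $\xi$ is the image of a holomorphic vector field on $\cD$. This field is tangent to $\p\DD$ and vanishes at $0$, so it generates rotations. The last component of $\mathcal F$, together with $\mu_\lambda(0)>0$, forces $\xi=0$.

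\smallskip\noindent\emph{Step 3.}
By Step 2, $\mathcal F$ has a smooth left inverse near $u$. For large $n$ and $p=(z_0,t)$ close to $p_n$, the disc $u_p$ is close to $u$. By (\ref{period}) and Lemma \ref{discs},
\[
\mathcal F(u_p)=\big(0,(z_0,0),2\pi t,0\big).
\]
In particular the $p_n$ converge to a point $p_\infty\in M^\circ\times\R$. Applying the left inverse and (\ref{recover}), we find that near each of these $p_n$ the solution $U$ agrees with one fixed function, which is smooth near $p_\infty$. This contradicts the choice of the sequence. \qed

\section{From curvature bounds to $SU(\infty)$ Toda fields}\label{s4}
We now prove Theorem \ref{thA}. Here $b=0$ initially, so the initial magnetic geodesics are the geodesics of $g_0$. It is enough to bound $T(z)$ from below in the maximal development. The solution then extends to negative times as a smooth even function of $t$, and the last statement of the theorem follows from the definition of a development and Lemma \ref{cont}.

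\subsection{Surfaces without conjugate points}
By uniqueness we may pass to the universal cover. Then all exponential maps are diffeomorphisms, and every geodesic divides $\Sigma$ into two convex half--planes.

Every compact set lies in the interior of a simple disc. Indeed, cover a neighbourhood of it by finitely many geodesic triangles. The convex hull of their vertices is a convex geodesic polygon. On each side solve $j''+Kj=-1$ with zero boundary values. The solution is positive in between, as there are no conjugate points. The outward normal graph of $\ep j$ has geodesic curvature $\ep+O(\ep^2)$. Replace the sides by these graphs and round off the corners. The result is a strictly convex disc, which is simple.

Suppose that $T=T(z_0)<\infty$. For $t<T$ the front of $(z_0,t)$ has length $2\pi t$ by Lemma \ref{cones}, so it lies in a closed ball of radius $\pi T$. The complement of this ball is connected and unbounded. The base is compact and its boundary lies in the ball, so the base lies in the ball too. Since it contains $z_0$, it lies within distance $2\pi T$ of $z_0$. Theorem \ref{thC} now bounds the solution and all its derivatives on $\bigcup_{t<T}J^-(z_0,t)$. This contradicts Lemma \ref{cont}, and proves part (2). \qed

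\subsection{Curvature bounded above}
Rescale so that $\kappa=1$, and suppose that $T=T(z_0)<1$. Fix
\[
r=\pi T/2<r'<R<\pi/2 .
\]
For $o\in\Sigma$ let $M_o$ be the closed ball of radius $R$ in $T_o\Sigma$, with the metric $\exp_o^*g_0$. By Hessian comparison its boundary is strictly convex, and along geodesics the positive function $f=\cos\mathrm{dist}(0,\cdot)$ satisfies $f''+f\le0$. Geodesics in $M_o$ therefore have length less than $\pi$, and $M_o$ is simple. Its geodesics are unique and depend continuously on their endpoints, so it is a CAT(1) space \cite[II.4.9]{BH}.

A closed curve of length $\ell<2\pi$ in $M_o$ lies in a ball of radius $\ell/4$. To see this, take two points which bisect its length, and let $m$ be the midpoint of the geodesic joining them. If a point of the curve has distances $d_1,d_2$ from these two points, then $d_1+d_2\le\ell/2<\pi$. Comparison with the sphere bounds its distance from $m$ by $(d_1+d_2)/2$.

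Say that $o$ \emph{carries} the time $t$ with radius $s<R$ if, starting from some lift of $z_0$, all past causal curves from $(z_0,t)$ lift to the closed ball of radius $s$ about $0$ in $M_o$. The lifted point then belongs to the maximal development of $M_o^\circ$, and its base lies in that ball.

We claim that every $t<T$ is carried with radius $r$ by some $o$. The set of such $t$ is an interval containing $0$. It is closed in $[0,T)$, because the possible points $o$ and lifts of $z_0$ range over compact sets. If $t$ belongs to it, then a slightly later time $t'$ is carried by the same $o$ with radius $r'$. The lifted front has length $2\pi t'$, so it lies in a ball of radius $r$ about some $m\in M_o$. This ball is convex, so it contains the lifted base. The map $\exp_m^{-1}$ embeds it isometrically in $M_{o'}$, where $o'=\exp_om$. Hence $o'$ carries $t'$ with radius $r$, which proves the claim.

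These points $o$ lie in a compact set, so finitely many points carry all times $t<T$ with radius $r'$. Apply Theorem \ref{thC} to the corresponding discs. The solution and its derivatives are bounded on the relatively compact set $\bigcup_{t<T}J^-(z_0,t)$. This contradicts Lemma \ref{cont}, and proves part (1). \qed

\subsection{Examples}
\subsubsection*{Example 1}
Let $U_0$ be smooth, subharmonic and bounded below on $\R^2$, for instance $U_0=\log(1+|f(z)|^2)$ with $f$ entire. The metric $e^{U_0}|dz|^2$ is complete and non--positively curved. Thus (\ref{toda}) has a smooth solution on all of $\R^3$ with $U=U_0$ and $U_t=0$ at $t=0$.

\subsubsection*{Example 2}
Take $U_0=c\cos x\cos y$ with $c\ne0$, and $U_t=0$. Then $K=U_0e^{-U_0}\le1/e$. Whatever the amplitude $c$, the solution is smooth for $|t|<\sqrt e$. By Theorem \ref{thB} it becomes singular at a finite positive time.

\section{Doubly periodic solutions}\label{s5}
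Throughout this section $U$ is a smooth solution on $\R^2\times\R$, periodic under a lattice $\Lambda$. By (\ref{toda}) the area of $(\R^2/\Lambda,g_t)$ is an affine function of $t$. Being positive, it is a constant $V_0$. The flows of $L$ and $F$ are complete, so each null plane meets each time slice in a single magnetic geodesic, its \emph{trace}. We write $dl$ for arc length, measured with $g_t$ at the time in question.

We shall use the following consequence of (\ref{omega}). Let $t=f(z)$ be a null hypersurface, so that $df=\alpha$, where $n$ is the unit vector in the direction of $\nabla f$. Its lift to the bundle of null directions is ruled by orbits of $L$. Thus $\omega$ vanishes on the lift, and
\begin{equation}\label{stokes}
d(\beta-A)=df\wedge d\theta .
\end{equation}
Orient the level curves of $f$ by $n^\perp$, so that $\beta=dl$ on them. On the positively oriented boundary of any domain, $\beta$ is $dl$ times the outward component of $n$.

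\subsection{Null planes are graphs}
\begin{lemma}\label{polygon}
Let $\Omega\subset\R^2$ be the interior of a simple closed curve made of finitely many magnetic geodesic arcs at a fixed time, joined head to tail, with interior angles in $[0,2\pi]$. Then at least two of the interior angles are less than $\pi$.
\end{lemma}
\begin{proof}
Call these the convex corners. Using the symmetries $t\mapsto t+c$ and $(t,\theta)\mapsto(-t,\theta+\pi)$, we may assume that the time is $0$ and that $n$ points into $\Omega$. For $z\in\overline\Omega$ let $\tau(z)\in[0,\infty]$ be the first time at which a causal curve from $\p\Omega\times\{0\}$ arrives over $z$. This is a continuous function. When $0<\tau(z)<\infty$, it is attained by a \emph{ray}. By this we mean a null geodesic which leaves a side in the direction $n$, or leaves a corner of angle greater than $\pi$ in a direction between the two normals.

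By Lemma \ref{cones} the rays have no caustics, so for $t>0$ they form an immersed, piecewise smooth, $C^{1,1}$ null hypersurface. If $0<\tau(z)<\infty$, then finitely many minimising rays end at $z$, and they have distinct directions. Near $z$, therefore,
\[
\tau=\min(\tau_1,\dots,\tau_k),
\]
where the $\tau_j$ are $C^{1,1}$ and their gradients at $z$ are distinct and of equal length. These gradients are in strictly convex position. For $k\ge2$ it follows that a neighbourhood of $z$ is divided into $k$ sectors by $k$ arcs of class $C^1$, with $\tau=\tau_j$ on the $j$th sector.

Hence the set $\mathcal C$ of points with at least two minimising rays is a locally finite graph in $\Omega\cap\{\tau<\infty\}$, and has no endpoints there. Near $\p\Omega$ it consists of one arc issuing from each convex corner. A minimising ray cannot meet $\mathcal C$ before its end, since a broken null curve is not minimising. Suppose that $\tau$ is bounded. Then every point is reached by a minimising ray, so $\mathcal C$ has no cycles. It contains the maximum point of $\tau$. Its closure is thus a finite forest with at least one edge. It has at least two endpoints, and these are convex corners.

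It remains to show that $\tau$ is bounded. Otherwise $H_t=\{\tau>t\}$ is non--empty for all $t$. Its complement in $\R^2$ is connected. For almost every $t$ it is therefore a union of $\chi(t)\ge1$ discs, whose boundaries have corners only where they cross the edges of $\mathcal C$. The exterior angle at such a corner is the angle $\delta$ between the two rays. The orientation $n^\perp$ is clockwise, so the integral of $d\theta$ over the sides is $-2\pi\chi+\sum\delta$. Put
\[
\ell=\mathrm{length}(\p H_t),\qquad B=\int_{H_t}b\,e^Udx\,dy,\qquad Q(t)=\ell+B=\int_{\tau=t}(\beta-A).
\]
Integrate (\ref{stokes}) over $\{t_1<\tau<t\}\setminus\mathcal C$. Along an edge $|d\tau|=\cos(\delta/2)\,dl$, and the two sides of the edge together contribute $2\sin(\delta/2)\,dl$. Thus, for almost all $0<t_1<t$,
\[
Q(t)-Q(t_1)=-2\pi\int_{t_1}^t\chi\,dt-\int_{\mathcal C\cap\{t_1<\tau<t\}}\Big(2\sin\frac\delta2-\delta\cos\frac\delta2\Big)dl\le-2\pi(t-t_1).
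\]
The $g_t$--area of $H_t$ has derivative $2B-\ell\le2Q$. It would eventually be negative, which is absurd.
\end{proof}

\begin{lemma}\label{graphs}
Every magnetic geodesic is a properly embedded line in $\R^2$. For every null plane there is a continuous function $f:\R^2\to[-\infty,\infty]$, smooth where it is finite, such that the plane is the graph $t=f(z)$ and $df=\alpha$.
\end{lemma}
\begin{proof}
A closed or self--intersecting magnetic geodesic contains a simple loop with at most one corner, which Lemma \ref{polygon} forbids. So every null plane is injectively immersed in $\R^3$.

Suppose that a trace $\gamma$ accumulates at a point $z$. Each passage of $\gamma$ within distance $\ep$ of $z$ gives a piece of the plane which is a graph over a fixed disc about $z$, with a uniform $C^2$ bound. These graphs are disjoint and their heights at $z$ differ by $O(\ep)$, so their gradients differ by $O(\sqrt\ep)$. Hence all passages close to $z$ are nearly parallel and have the same direction. Take two consecutive crossings $z_1,z_2$ of $\gamma$ with a short perpendicular segment through $z$. Close up the part of $\gamma$ between them by a short magnetic geodesic from $z_2$ to $z_1$. The resulting curve is simple, because any other passage meeting the short arc would also cross the segment. It turns in opposite senses at $z_1$ and $z_2$. So it has only one convex corner, contrary to Lemma \ref{polygon}.

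The speed of light is bounded on finite time intervals, so each null plane is properly embedded, and separates $\R^3$. Vertical lines cross it transversally and always in the same direction, hence at most once. Put $f=+\infty$ or $-\infty$ on the lines which lie entirely on its past or its future side.
\end{proof}

The form $\omega$ defines a measure $\nu$ on the set of null planes. From (\ref{omega}) we read off three facts.
\begin{enumerate}
\item[(M1)] On the planes passing over a fixed point $z$, we have $d\nu=dt\,d\theta$.
\item[(M2)] On each time slice $d\nu\,dl=e^Udx\,dy\,d\theta$, where $dl$ is taken along the traces.
\item[(M3)] The planes whose trace meets a given oriented arc of length $\ell$ at an angle at most $\ep$ have measure at most $\ep^2\ell$.
\end{enumerate}

\subsection{Pairs of null planes}
Assume from now on that some magnetic geodesic at $t=0$ has conjugate points. A Jacobi field with two consecutive zeros gives a nearby magnetic geodesic which crosses it twice, transversally and at small angles. This configuration is stable. We obtain open sets $\mathcal U_1,\mathcal U_2$ of null planes, of finite positive measure, and compact arcs $I_0(\Pi_1)$ of the initial traces of the planes $\Pi_1\in\mathcal U_1$, lying in a bounded set, with the following property. Let $(\Pi_1,\Pi_2)\in\mathcal U_1\times\mathcal U_2$ have defining functions $f_1,f_2$. Then $I_0(\Pi_1)$ has a subarc $[\sigma_-,\sigma_+]$, depending continuously on the pair, on which the two gradients make an acute angle, with $f_2=0$ at the ends and $0<f_2<1$ in between. We give the set of these \emph{pairs} the measure $\nu\times\nu$.

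Let $I_s=I_s(\Pi_1)$ be the arc obtained by moving $I_0$ along the generators to time $s$. For some $N$, each $\Lambda$--orbit in $\R^2\times S^1$ meets the union of the lifted arcs $I_0$ at most $N$ times. The same holds for the arcs $I_s$, as the flow of $L$ commutes with $\Lambda$. By (M2),
\begin{equation}\label{tube}
\int_{\mathcal U_1}\int_{I_s}e^{U(z,t)-U(z,s)}\,dl\,d\nu\le C_0:=2\pi NV_0\qquad\text{for all }s,t .
\end{equation}

Fix a pair. A generator of $\Pi_1$ can meet $\Pi_2$ only transversally, and from the past side to the future side, so it does so at most once. Let $e(\sigma)\in[0,\infty]$ be the time at which this happens for the generator through $\sigma\in[\sigma_-,\sigma_+]$. The function $e$ is continuous, smooth where it is finite, and zero at $\sigma_\pm$. Using $(\sigma,f_1)$ as coordinates, define a region in $\R^2$ by
\[
W=\{\sigma_-<\sigma<\sigma_+,\ 0<f_1<e(\sigma)\}.
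\]
On $W$ we have $f_2>f_1$. Its boundary consists of the initial subarc and the curve $E=\{f_1=e(\sigma)\}$, on which $f_1=f_2$. Let $\delta\in(0,\pi]$ be the angle between $n_1$ and $n_2$ along $E$. The outward normal of $E$ is proportional to $n_1-n_2$, so the outward components of $n_1$ and $n_2$ are $\sin(\delta/2)$ and $-\sin(\delta/2)$.

The traces of $\Pi_2$ are connected and unbounded. Hence $f_2$ obeys the maximum principle on bounded domains. If $e$ were finite everywhere, then $f_2$ would attain its maximum over $\overline W$ on the boundary. But $f_2$ increases into $W$ at each boundary point where it is positive. So $e$ is infinite somewhere, and $E$ meets $I_t$ for every $t>0$. We call the points of $E\cap I_t$ the \emph{corners} at time $t$.

For $t>1$ consider the bounded region between the two traces,
\[
G(t)=W\cap\{f_1<t<f_2\}.
\]
Let $V(t)$ be its $g_t$--area, let $B(t)$ be the integral of $b$ over it, and let $\ell_j(t)$ be the length of $c_j(t)=W\cap\{f_j=t\}$. For regular values $t$ of $e$ we have $\p G=c_1-c_2$. Put
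\[
\mathcal A(t)=\int_{c_2(t)}(\beta-A)-\int_{c_1(t)}(\beta-A)=\ell_2-\ell_1+B .
\]
The coarea formula gives $V'=\ell_1-\ell_2+2B=2\mathcal A+3\ell_1-3\ell_2$. Therefore
\begin{equation}\label{upper}
2\int_t^{t+1}\mathcal A\,dt\le \mathcal B(t):=V(t+1)+3\int_t^{t+1}\ell_2\,dt .
\end{equation}
We shall show that the left side tends to infinity, while the right side does not.

\begin{lemma}\label{grows}
For almost every pair, $\mathcal A(t)\to\infty$ as $t\to\infty$ through regular values.
\end{lemma}
\begin{proof}
Let $k$ be the number of corners at a regular time. No trace is closed, so each component of $G$ has at least two corners, and $\chi(G)\le k/2$. The interior angle at a corner is $\delta$. The theorem of turning tangents gives
\[
\int_{c_2}d\theta-\int_{c_1}d\theta=\sum(\pi-\delta)-2\pi\chi(G)\ge-\sum\delta .
\]
Integrate (\ref{stokes}) over $W\cap\{t_1<f_j<t_2\}$ for $j=1,2$, and subtract. Since $|dt|=\cos(\delta/2)\,dl$ on $E$, and $2\tan(\delta/2)-\delta\ge\delta^3/12$, we obtain
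\[
\mathcal A(t_2)-\mathcal A(t_1)\ge\int_{E\cap\{t_1<f_1<t_2\}}\Big(2\sin\frac\delta2-\delta\cos\frac\delta2\Big)dl\ge\frac1{12}\int_{t_1}^{t_2}\sum\delta^3\,dt .
\]
If the lemma fails, then $\int_1^\infty\sum\delta^3dt$ is bounded on a set of pairs of measure $m>0$. By (M3) and (\ref{tube}), at any given time the pairs having a corner with $\delta\le\ep$ have measure at most $C_0\ep^2$. Take $C_0\ep^2=m/2$. Every pair has a corner, so the integral of $\sum\delta^3$ over our set is at least $m\ep^3/2$ at every time. Integrating in $t$ gives a contradiction.
\end{proof}

\begin{lemma}\label{bounded}
There is a constant $C$ with the following property. For every large $t$ there is a set of pairs, of at least half the total measure, over which the integral of $\mathcal B(t)$ is at most $C$.
\end{lemma}
\begin{proof}
Let $s>1$ and $H>0$. Call a pair \emph{bad} if $f_2\ge s+H$ somewhere on $c_1(s)$. As $f_2=s$ at the corners, $f_2$ then takes all values in $[s,s+H]$ on $I_s$. Since $|df_2|\le e^{(U(z,f_2)-U(z,s))/2}dl$ there, the Cauchy--Schwarz inequality gives
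\[
H^2\le\mathrm{length}(I_s)\cdot Y,\qquad Y=\int_{I_s\cap\{s\le f_2\le s+H\}}e^{U(z,f_2)-U(z,s)}\,dl .
\]
By (M1) and (\ref{tube}) the integral of $Y$ over all pairs is at most $2\pi C_0H$. That of $\mathrm{length}(I_s)$ is at most $C_0\nu(\mathcal U_2)$. Applying the Cauchy--Schwarz inequality again, we find that the bad pairs have measure at most $C_0(2\pi\nu(\mathcal U_2)/H)^{1/2}$. Fix $H$, independently of $s$, so that this is less than half the total measure.

Consider a pair which is not bad. By the maximum principle $f_2<s+H$ on $W\cap\{f_1\le s\}$. For $t\in[s+H,s+H+1]$ it follows that $G(t)$ and $c_2(t)$ lie in
\[
R(\Pi_1)=\bigcup_{s\le s'\le s+H+1}I_{s'}(\Pi_1).
\]
This region does not depend on $\Pi_2$. Let $|R|_t$ be its $g_t$--area. Then $V(t)\le|R|_t$. By (M2), the integral of $\ell_2(t)$ over those $\Pi_2$ for which the pair is not bad is at most $2\pi|R|_t$. On $R$ we have $dx\,dy=e^{-U(z,s')}dl\,ds'$, so (\ref{tube}) gives
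\[
\int_{\mathcal U_1}|R|_t\,d\nu\le C_0(H+1).
\]
The integral of $\mathcal B(s+H)$ over the pairs which are not bad is therefore at most $C_0(H+1)(\nu(\mathcal U_2)+6\pi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
By Lemma \ref{grows} and (\ref{upper}), the non--negative functions $\mathcal B(t)$ tend to infinity almost everywhere on the finite measure space of pairs. This contradicts Lemma \ref{bounded}. Hence the magnetic geodesics at $t=0$ have no conjugate points.

Bialy \cite[Theorem 1 and Remark 1]{Bialy} proved that if the unit speed magnetic flow of a conformally flat torus has no conjugate points, then the magnetic field vanishes and the metric is flat. Thus $U_t=0$ at $t=0$, and $U(\cdot,0)$ is harmonic and periodic, hence constant. By uniqueness $U$ is constant. \qed

\section{Closed surfaces}\label{s6}
Let $\Sigma$ be closed, with $\p_tg_t=0$ initially. The area is $V(0)-2\pi\chi(\Sigma)t^2$, so no solution is global if $\chi(\Sigma)>0$. If $\chi(\Sigma)=0$, then by Theorem \ref{thB} and time reflection the solution exists for all $t>0$ exactly when $g_0$ is flat. If $\chi(\Sigma)<0$, it exists for all time whenever $g_0$ has no conjugate points, and it then uniformises the surface.

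\begin{prop}
Let $\Sigma$ be closed with $\chi(\Sigma)<0$, and let $g_t=v\,g_{\rm hyp}$ be a smooth solution of (\ref{flow}) for $t\ge0$, where $g_{\rm hyp}$ has curvature $-1$. Then $\|t^{-2}v-1\|_{L^1}=O(1/t)$ as $t\to\infty$.
\end{prop}
\begin{proof}
All operators and integrals refer to $g_{\rm hyp}$. The equation is $v_{tt}=\Delta\log v+2$, so the mean value of $v$ is $m=t^2+O(t)$. Write $v=m+\Delta q$, so that $\nabla q_{tt}=\nabla\log v$, and put
\[
\mathcal E=\int_\Sigma\Big(\tfrac12|\nabla q_t|^2+v\log\frac vm\Big).
\]
Then $\mathcal E'=m'\int_\Sigma\log(v/m)$. By Jensen's inequality this is non--positive once $m'>0$. Hence $\int_\Sigma(v/m)\log(v/m)\le\mathcal E/m=O(t^{-2})$, and Pinsker's inequality gives $\|v/m-1\|_{L^1}=O(1/t)$.
\end{proof}

We do not claim that the absence of conjugate points is necessary for global existence when $\chi(\Sigma)<0$. For non--zero initial velocity, Theorem \ref{thB} does not say in which time direction the singularity occurs.

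\section*{Appendix: Proof of Lemma \ref{cont}}
Let $(z,t)$ belong to two developments, possibly of different open subsets of $\Sigma$. Consider the times $s\in[0,t]$ for which the two causal pasts of $(z,s)$ coincide and the solutions agree on them. This set contains $0$, and is closed by the continuity of $J^-$. It is also open. Indeed, for slightly larger $s$ the first causal past still lies in the second domain, and the usual energy estimate shows that the difference of the solutions vanishes on it. So developments agree on their overlaps, and their union is the maximal development.

Put $T=T(z_0)$, and suppose that the solution and all its derivatives are bounded on $\mathcal P$. As the speed of light is bounded below there, $\mathcal P$ is, up to its boundary, the region $0\le t<\tau(z)$ under the graph of a compactly supported Lipschitz function $\tau\ge0$. Continue $g_t$ to $t<0$ as an arbitrary smooth family of conformal metrics. By Stein's extension theorem for Lipschitz domains \cite[Chapter VI]{Stein}, its restriction to $t<\tau(z)$ extends to a smooth conformal family $\tilde g_t$ on $\Sigma\times\R$. This family has the given Cauchy data. Only a neighbourhood of the projection of $\overline{\mathcal P}$ matters, so after changing $\Sigma$ and $\tilde g_t$ outside it we may assume that $\Sigma$ is closed.

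The error $\mathsf e=\p_t^2\tilde g_t+2\tilde K\tilde g_t$ vanishes to infinite order on $\overline{\mathcal P}$. Hence there are cut--off functions $\chi_\ep$, equal to $1$ near $\overline{\mathcal P}$, with $\chi_\ep\mathsf e\to0$ in $C^\infty$. Smooth solutions of quasilinear wave equations on a compact time interval persist under small changes of the source \cite{Majda}. For small $\ep$ the equation
\[
\p_t^2\hat g_t+2\hat K\hat g_t=(1-\chi_\ep)\,\mathsf e
\]
therefore has a smooth conformal solution for $0\le t\le T+1$ with the same Cauchy data. It solves (\ref{flow}) near $\overline{\mathcal P}$, and agrees with $g_t$ on $\mathcal P$ by uniqueness. So the causal past of $(z_0,T)$ for $\hat g_t$ is $\overline{\mathcal P}$. By continuity, the causal past of a slightly later point $(z_0,T')$ lies in the region where (\ref{flow}) holds and the data are unchanged. Its chronological past is then a development of an open subset of $\Sigma$ which contains $(z_0,T)$. This contradicts maximality. \qed

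\end{document}
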